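# The twisted character of a small representation of PGL(4), by Gauss integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a $p$-adic field, and $\pi=I_{(3,1)}(1_3)$ the representation of $\mathrm{PGL}(4,F)$ obtained by normalized induction from the trivial character of the parabolic subgroup of type $(3,1)$. For odd $p$, Flicker and Zinoviev determined the character of $\pi$, twisted by transpose-inverse, on the regular elliptic set. We give a short proof of their theorem. The intertwining operator is a Fourier transform. Once it is truncated, its trace telescopes to the integral of a quadratic character over a compact group. No volumes of level sets and no analytic continuation are needed. The same argument covers $p=2$ and the non-elliptic classes.

## Introduction

Let $\theta$ be an involution of a reductive $p$-adic group, and $\pi$ an irreducible admissible representation equivalent to $\pi\circ\theta$. An intertwining operator $\pi(\theta)$ of square $1$ defines the distribution $f\mapsto\operatorname{tr}(\pi(f)\pi(\theta))$. The function $\chi_\pi(g\times\theta)$ representing it is the twisted character. Endoscopic liftings are expressed by identities between such functions and characters of smaller groups.

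Flicker and Zinoviev [FZ] proved one such identity locally. Their group is $G=\mathrm{PGL}(4,F)$, with $p$ odd, their representation is $\pi=I_{(3,1)}(1_3)$, and
$$\theta(g)=J^{-1}\,{}^tg^{-1}J,\qquad J=\begin{pmatrix}0&\iota\\-\iota&0\end{pmatrix},\qquad \iota=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The operator $\pi(\theta)$ is normalized to fix the spherical vector. The $\theta$-regular elliptic classes fall into four types. On types II and IV the character vanishes. On types I and III its product with a Jacobian $\Delta(g\theta)/\Delta_C(Ng)$ is $2\kappa(\rho)$, where the sign $\kappa(\rho)$ separates the two classes in a stable class. Thus $\chi_\pi$ is unstable. This is the character relation which exhibits $\pi$ as the lift of the trivial representation of
$$C=\{(g_1,g_2)\in \mathrm{GL}(2,F)^2;\ \det g_1=\det g_2\}/F^\times .$$

*The purpose of this note is to obtain all four cases from one short computation.* For a nondegenerate quadratic form $Q$ in four variables put
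$$\varepsilon(Q)=\begin{cases}\ \ 0&\text{if the determinant of $Q$ is not a square,}\\ \ \ 1&\text{if it is a square and $Q$ is isotropic,}\\-1&\text{if it is a square and $Q$ is anisotropic.}\end{cases}$$
Put $Q_g(v)={}^tv\,gJv$. *We show, for every $p$ and every $\theta$-regular $g$, that*
$$\frac{\Delta(g\theta)}{\Delta_C(Ng)}\,\chi_\pi(g\times\theta)=2\,\varepsilon(Q_g).$$
A few lines of algebra then give $\varepsilon(Q_g)$ in each type.

The proof in [FZ] continues the integral of $|Q_g|^{2s-2}$ over projective space analytically to $s=0$. It lists normal forms for $Q_g$ and finds the volumes of their level sets in nine lemmas. The sequel [FZ′] uses the same method. The identity is also a case of the lifting obtained from the trace formula in [F′]. For odd $p$ one could replace the nine lemmas by the general formulae of Igusa [I] or Cowan–Katz–White [CKW] for zeta functions of quadratic polynomials. That moves the counting into those papers, and the analytic continuation remains.

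Here the zeta function is never computed. We keep the oscillating kernel $\psi(\lambda Q_g(v))$ and integrate over $v$ first. The integral over $\lambda$ then collapses to two shells, which account for the factor $2$.

The model of $\pi$, and the idea of integrating a kernel over the diagonal to reach $Q_g$, come from Flicker–Kazhdan [FK] and [FZ]. That a Fourier transform gives the normalized intertwining operator is classical; see [KØP] for the real case. Lemmas 1 and 2 are standard properties of the index of Weil [W], and we include their proofs. Rallis and Schiffmann [RS] used this index to study zeta integrals of quadratic forms, and theirs is the closest earlier technique. The index also appears in the character of the Weil representation; see [Th].

The computation quotes only the basic properties of the Hilbert symbol. The last section, which is not needed for the character, uses Tate's functional equation to recover Theorems I–IV of [FZ] as statements about zeta integrals.

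## Conjugacy classes

Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ arbitrary. Let $R$ be its ring of integers, $\varpi$ a uniformizer, and $q=|\varpi|^{-1}$. We represent elements of $G$ by matrices in $\mathrm{GL}(4,F)$. Such a $g$ is *$\theta$-regular* if $g\theta(g)$ has distinct eigenvalues.

The four elliptic types are given by the following representatives ([F], pp. 16–18, in the form used in [FZ]). The list serves only to state the result.

**Types I and II.** Here
$$g=\begin{pmatrix}a_1r&0&0&a_2Dr\\0&b_1r'&b_2D'r'&0\\0&b_2r'&b_1r'&0\\a_2r&0&0&a_1r\end{pmatrix},\qquad \rho=-\frac{a_2r}{b_2r'}\in F^\times ,$$
with all letters in $F$, and $D$, $D'$ nonsquares. In type I we have $D'=D$, and $\kappa$ is the nontrivial character of $F^\times/N_{E/F}E^\times$, where $E=F(\sqrt D)$. In type II the product $DD'$ is a nonsquare.

**Types III and IV.** Let $E_3=F(\sqrt A)$ and $E=E_3(\sqrt D)$ be successive quadratic extensions. For $c=c_1+c_2\sqrt A\in E_3$ put $[c]=\left(\begin{smallmatrix}c_1&c_2A\\c_2&c_1\end{smallmatrix}\right)$. Then
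$$g=\begin{pmatrix}[ar]&[bDr]\\ [br]&[ar]\end{pmatrix},\qquad \rho=br\in E_3^\times ,$$
with $a,b,r\in E_3$. In type III we have $D\in F$, so that $E/F$ is biquadratic, and $\kappa$ is the nontrivial character of $E_3^\times/N_{E/E_3}E^\times$. In type IV the extension $E/F$ is not biquadratic.

In types I and III one passes to the other class in the stable class by multiplying $r$ by a non-norm. This reverses $\kappa(\rho)$. Our $\rho$ is the parameter which [FZ] relabel as $r$ just before their Theorems I and III.

## Norm map and Jacobians

Let $g$ be $\theta$-regular, and $\theta$-conjugate over $\overline F$ to $\operatorname{diag}(a,b,c,d)$. Its norm over $\overline F$ is $Ng=(\operatorname{diag}(ab,cd),\operatorname{diag}(ac,bd))$. The four $\theta$-orbits of positive roots give the numbers
$$x=\frac{ab}{cd},\quad\frac{ac}{bd},\quad\frac ad,\quad\frac bc .$$
The Jacobian $\Delta(g\theta)$ is the product of $|(1-x)(1-x^{-1})|^{1/2}$ over all four, and $\Delta_C(Ng)$ is the product over the first two. The eigenvalues of $g\theta(g)$ are $(a/d)^{\pm1}$ and $(b/c)^{\pm1}$. Being distinct, they differ from $1$.

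The *matrix* of a quadratic form $Q$ will mean the symmetric $B$ with $Q(v+w)-Q(v)-Q(w)={}^tvBw$. Since ${}^tJ=J^{-1}=-J$, the matrix of $Q_g$ is
$$B_g=gJ-J\,{}^tg=(g\theta(g)-1)\,J\,{}^tg .$$
Hence $Q_g$ is nondegenerate, and
$$\frac{\Delta(g\theta)}{\Delta_C(Ng)}=|\det(1-g\theta(g))|^{1/2}=\frac{|\det B_g|^{1/2}}{|\det g|^{1/2}}.\tag{1}$$

## Small representation

Let $V=F^4$, with the maximum norm. Put $L=R^4$ and $S=L-\varpi L$. Additive measures give $R$ volume $1$, and $d^\times\lambda$ gives $R^\times$ volume $1$. Fix a character $\psi$ of $F$ which is trivial on $R$ but not on $\varpi^{-1}R$. A *lattice* is a compact open $R$-submodule.

Let $H$ be the space of locally constant functions on $V-\{0\}$ with $\phi(\lambda v)=|\lambda|^{-2}\phi(v)$ for $\lambda\in F^\times$. Put
$$(\pi(g)\phi)(v)=|\det g|^{1/2}\phi({}^tgv).$$
Scalars act trivially. Let $v_0={}^t(0,0,0,1)$. The upper parabolic subgroup $P$ of type $(3,1)$ consists of the matrices whose transposes preserve $Fv_0$. Under left translation by an element of $P$ with diagonal blocks $m_3,m_1$, the function $g\mapsto(\pi(g)\phi)(v_0)$ is multiplied by $|m_1^{-3}\det m_3|^{1/2}$. As $\mathrm{GL}(4,F)$ is transitive on $V-\{0\}$, this identifies $H$ with $I_{(3,1)}(1_3)$. The spherical vector is $\phi_0(v)=\|v\|^{-2}$.

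The representation $\pi$ is irreducible, being induced from two segments of which one contains the other ([Z], Theorem 4.2). So $\pi(\theta)$ is characterized by
$$\pi(g)\pi(\theta)=\pi(\theta)\pi(\theta(g)),\qquad \pi(\theta)\phi_0=\phi_0 .$$

**1. Proposition.** *For each $\phi\in H$ there is $c_\phi>0$ such that, for $v\ne0$, the integral*
$$(\mathcal F\phi)(v)=\int_\Lambda\phi(w)\,\psi({}^tvJw)\,dw$$
*has the same value for all lattices $\Lambda$ containing the ball $\|w\|\le c_\phi/\|v\|$. The operator $\mathcal F$ is $\pi(\theta)$.*

*Proof.* The integral converges absolutely, since $\int_L\|w\|^{-2}dw=(1-q^{-4})\sum_{j\ge0}q^{-2j}=1+q^{-2}$.

By homogeneity and the compactness of $S$, there is $m\ge1$ with $\phi(w+u)=\phi(w)$ whenever $\|u\|\le q^{-m}\|w\|$. The character $u\mapsto\psi({}^tvJu)$ is nontrivial on the ball $U$ of radius $q/\|v\|$. Outside $\varpi^{-m}U$ the function $\phi$ is constant on each coset of $U$, so each such coset contributes $0$. Thus $c_\phi=q^{m+1}$ will do. In particular $\mathcal F\phi$ is locally constant on $V-\{0\}$.

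The substitution $w={}^t\theta(g)w'=J^{-1}g^{-1}Jw'$ gives
$$|\det g|^{1/2}(\mathcal F\phi)({}^tgv)=\big(\mathcal F\pi(\theta(g))\phi\big)(v).$$
For scalar $g$ this says that $\mathcal F\phi\in H$. For general $g$ it is the intertwining relation.

Finally, let $v\in S$. The integral of $\psi({}^tvJw)$ over $\|w\|=q^j$ is $-1$ for $j=1$, and $0$ for $j>1$. Hence $(\mathcal F\phi_0)(v)=(1+q^{-2})-q^{-2}=1$. $\square$

Put
$$k_n(x)=\int_{|\lambda|\le q^n}\psi(\lambda x)\,|\lambda|^2\,d^\times\lambda\qquad(x\in F).$$
This function is locally constant and $R^\times$-invariant. Take $\Lambda=\varpi^{-n}L$ in Proposition 1, and use the polar coordinates $\int_Vh(w)\,dw=\int_{F^\times}\int_Sh(\lambda w)|\lambda|^4\,dw\,d^\times\lambda$. We get
$$(\pi(g)\mathcal F\phi)(v)=|\det g|^{1/2}\int_Sk_n({}^tv\,gJw)\,\phi(w)\,dw\qquad\text{if }\ q^n\|{}^tgv\|\ge c_\phi.\tag{2}$$

We may take test functions on $\mathrm{GL}(4,F)$, since integration over the center maps them onto those of $G$.

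**2. Proposition.** *Let $f\in C_c^\infty(\mathrm{GL}(4,F))$. For all large $n$,*
$$\operatorname{tr}(\pi(f)\pi(\theta))=\int f(g)\chi_n(g)\,dg,\qquad\text{where}\quad \chi_n(g)=|\det g|^{1/2}\int_Sk_n(Q_g(v))\,dv .$$

*Proof.* Let $f$ be left invariant under an open subgroup $K'$ of $\mathrm{GL}(4,R)$. The group $R^\times\cdot{}^tK'$ has finitely many orbits $O$ on $S$, all open. Their characteristic functions, extended by homogeneity, form a basis $\{\phi_O\}$ of $H^{K'}$. This space contains the image of $\pi(f)\mathcal F$. So the trace is $\sum_O(\pi(f)\mathcal F\phi_O)(v_O)$, for any points $v_O\in O$.

The norms $\|{}^tgv_O\|$ are bounded away from $0$ on the support of $f$. By (2), for large $n$ the trace is therefore
$$\sum_O\int_O\mathcal K(v_O,w)\,dw,\qquad \mathcal K(v,w)=\int f(g)\,|\det g|^{1/2}k_n({}^tv\,gJw)\,dg .$$
By the invariance of $f$ and of $k_n$, the function $v\mapsto\mathcal K(v,w)$ is constant on each $O$. So the sum equals $\int_S\mathcal K(w,w)\,dw$. $\square$

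## Character computation

**Theorem.** *The twisted character of $\pi$ is the locally integrable function*
$$\chi_\pi(g\times\theta)=2\,\varepsilon(Q_g)\,|\det g|^{1/2}\,|\det B_g|^{-1/2},$$
*which is defined and locally constant where $\det B_g\neq0$. In particular, for all $\theta$-regular $g$,*
$$\frac{\Delta(g\theta)}{\Delta_C(Ng)}\,\chi_\pi(g\times\theta)=2\,\varepsilon(Q_g).$$

The proof uses Gauss integrals. Let $Q$ be a nondegenerate quadratic form on $F^d$, with matrix $B$. For a lattice $\Lambda$ put
$$\gamma_\Lambda(Q)=|\det B|^{1/2}\int_\Lambda\psi(Q(v))\,dv,\qquad \Lambda^*=\{w;\ {}^tvBw\in R\text{ for all }v\in\Lambda\}.$$
We have $\Lambda^{**}=\Lambda$ and $\operatorname{vol}(\Lambda)\operatorname{vol}(\Lambda^*)=|\det B|^{-1}$. Call $\Lambda$ *large* for $Q$ if $\Lambda^*\subset\Lambda$ and $Q(\Lambda^*)\subset R$. Every lattice containing a big enough ball around $0$ is large.

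**1. Lemma.** *We always have $|\gamma_\Lambda(Q)|\le1$. All large lattices give the same value $\gamma(Q)$, and $|\gamma(Q)|=1$.*

*Proof.* We have
$$|\gamma_\Lambda(Q)|^2=|\det B|\int_\Lambda\int_\Lambda\psi(Q(v+w)-Q(v))\,dv\,dw=\frac1{\operatorname{vol}(\Lambda^*)}\int_{\Lambda\cap\Lambda^*}\psi(Q(w))\,dw .$$
This is at most $1$, and it equals $1$ if $\Lambda$ is large.

If $\Lambda$ is large and $v\notin\Lambda$, the integral of $\psi\circ Q$ over $v+\Lambda^*$ is $\psi(Q(v))\int_{\Lambda^*}\psi({}^tvBw)\,dw=0$. So enlarging $\Lambda$ does not change $\gamma_\Lambda(Q)$. Any two lattices lie in a third. $\square$

It follows from the definition that $\gamma(Q)$ depends only on the equivalence class of $Q$, that $\gamma(Q\oplus Q')=\gamma(Q)\gamma(Q')$, and that $\gamma(-Q)=\overline{\gamma(Q)}$.

For $D\in F^\times$ put $N_D(x,y)=x^2-Dy^2$. The Hilbert symbol $(c,D)$ is $1$ if $c\in F^\times$ is a value of $N_D$, and $-1$ otherwise. It is a nondegenerate bimultiplicative pairing on $F^\times/F^{\times2}$ ([O], §63B). Consequently, for $a,b\in F^\times$,
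$$aN_D\oplus(-b)N_D\ \text{ is isotropic if and only if }\ (ab,D)=1.\tag{3}$$
Indeed, both conditions hold if $D$ is a square. Otherwise both say that $a/b$ is a quotient of two nonzero values of $N_D$.

**2. Lemma.** *For $c\in F^\times$ we have $\gamma(cN_D)=(c,D)\,\gamma(N_D)$.*

*Proof.* View $N_D$ as the norm of the algebra $E=F[X]/(X^2-D)$. If $c=N_D(\xi)$, then multiplication by $\xi$ is an equivalence between $cN_D$ and $N_D$.

Suppose that $(c,D)=-1$. Then $E$ is a field, and $F^\times$ is the disjoint union of the open subgroup $\mathcal N=N_D(E^\times)$ and its coset $c\mathcal N$. The proper surjective homomorphism $N_D:E^\times\to\mathcal N$ carries the Haar measure $d\xi/|N_D(\xi)|$ to a Haar measure. So it carries $d\xi$ to a constant multiple of the additive measure $dy$ on $\mathcal N$.

The matrix of $aN_D$ has determinant $-4a^2D$. Using the lattice $\{\xi;\ |aN_D(\xi)|\le q^n\}$, with $n$ large, we find
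$$\gamma(aN_D)=M\int_{y\in a\mathcal N,\ |y|\le q^n}\psi(y)\,dy\qquad(a=1,c),$$
with $M$ independent of $a$. Adding the two equations gives $\gamma(N_D)+\gamma(cN_D)=M\int_{|y|\le q^n}\psi(y)\,dy=0$. $\square$

**3. Lemma.** *Let $Q$ be a nondegenerate form on $F^4$, with matrix $B$. The number*
$$X_n=|\det B|^{1/2}\int_Sk_n(Q(v))\,dv$$
*satisfies $|X_n|\le2$ for all $n$. It equals $2\varepsilon(Q)$ for all large $n$, locally uniformly in $Q$.*

*Proof.* Since $S=L-\varpi L$ and $|\det(\lambda B)|^{1/2}=|\lambda|^2|\det B|^{1/2}$, we have
$$|\det B|^{1/2}\,|\lambda|^2\int_S\psi(\lambda Q(v))\,dv=\gamma_L(\lambda Q)-\gamma_L(\varpi^2\lambda Q).\tag{4}$$
Both terms on the right are $O(|\lambda|^2)$, so they can be integrated separately over $|\lambda|\le q^n$. Everything cancels except the two outer shells:
$$X_n=\int_{q^{n-1}\le|\lambda|\le q^n}\gamma_L(\lambda Q)\,d^\times\lambda .$$
The domain has volume $2$, so $|X_n|\le2$ by Lemma 1.

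The dual of $L$ with respect to $\lambda Q$ is $\lambda^{-1}B^{-1}L$, and on it $\lambda Q$ takes values in $\lambda^{-1}Q(B^{-1}L)$. Hence $L$ is large for $\lambda Q$ once $|\lambda|$ is large, locally uniformly in $Q$.

Diagonalize $Q$ as $aN_D\oplus(-b)N_{D'}$. Then $\det B\in DD'F^{\times2}$, and Lemma 2 gives
$$\gamma(\lambda Q)=(\lambda,DD')\,\gamma(Q),\qquad \gamma(Q)=(a,D)(b,D')\,\gamma(N_D)\overline{\gamma(N_{D'})}.$$
The two shells form a fundamental domain for $F^\times/\varpi^{2\mathbb Z}$. So for large $n$,
$$X_n=\gamma(Q)\int_{F^\times/\varpi^{2\mathbb Z}}(\lambda,DD')\,d^\times\lambda .$$
If $DD'$ is not a square, we are integrating a nontrivial character of a compact group, and $X_n=0$. Otherwise we may take $D'=D$. Then $X_n=2\gamma(Q)=2(ab,D)$, which is $2\varepsilon(Q)$ by (3). $\square$

*Proof of the Theorem.* Where $\det B_g\ne0$, Lemma 3 shows that the locally constant functions $\chi_n$ stabilize, locally uniformly, at the stated function. It also bounds them by $2|\det g|^{1/2}|\det B_g|^{-1/2}$. The theorem will follow from Proposition 2, dominated convergence and (1), once this bound is known to be locally integrable.

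The map $g\mapsto B_g$ is a linear surjection from all matrices to symmetric ones. By homogeneity it therefore suffices to show that $|\det B|^{-1/2}$ is integrable over the symmetric $d\times d$ matrices with entries in $R$. As a function of the last diagonal entry $x$, the determinant is $\alpha x+\beta$, where $\alpha$ is the leading minor of size $d-1$. For $\alpha\neq0$,
$$\int_R|\alpha x+\beta|^{-1/2}dx\le|\alpha|^{-1/2}\int_R|x|^{-1/2}dx<\infty .$$
Induction on $d$ completes the proof. $\square$

## Character computation for types I and II

**I, II. Theorem.** *Let $g$ be $\theta$-regular. In type I we have $\dfrac{\Delta(g\theta)}{\Delta_C(Ng)}\chi_\pi(g\times\theta)=2\kappa(\rho)$. In type II we have $\chi_\pi(g\times\theta)=0$.*

*Proof.* For $v={}^t(x,y,z,t)$, matrix multiplication gives
$$Q_g(v)=b_2r'(z^2-D'y^2)+a_2r(t^2-Dx^2)=b_2r'\big(N_{D'}(z,y)-\rho N_D(t,x)\big).$$
The determinant lies in $DD'F^{\times2}$. So $\varepsilon(Q_g)=0$ in type II. In type I, (3) gives $\varepsilon(Q_g)=(\rho,D)=\kappa(\rho)$. $\square$

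## Character computation for types III and IV

**III, IV. Theorem.** *Let $g$ be $\theta$-regular. In type III we have $\dfrac{\Delta(g\theta)}{\Delta_C(Ng)}\chi_\pi(g\times\theta)=2\kappa(\rho)$. In type IV we have $\chi_\pi(g\times\theta)=0$.*

*Proof.* For $c=c_1+c_2\sqrt A$ put $\bar c=c_1-c_2\sqrt A$ and $\ell(c)=c_2$. The matrix $[c]\iota=\left(\begin{smallmatrix}c_2A&c_1\\c_1&c_2\end{smallmatrix}\right)$ is symmetric and has determinant $-c\bar c$. Moreover $(z,t)\,[c]\iota\,{}^t(z,t)=\ell(c(t+z\sqrt A)^2)$. The off-diagonal blocks of $gJ$ are $\pm[ar]\iota$, and they cancel in $B_g$. Thus
$$B_g=2\operatorname{diag}(-[\rho D]\iota,\ [\rho]\iota),\qquad \det B_g=(4\rho\bar\rho)^2D\bar D .$$
Identify $v={}^t(x,y,z,t)$ with $\zeta=(t+z\sqrt A)+(y+x\sqrt A)\sqrt D\in E$. Then
$$Q_g(v)=\ell(\rho\,N_{E/E_3}\zeta).$$

In type IV we have $D\notin F$. Suppose that $D\bar D=e^2$ with $e\in F$. Then $D(D+\bar D+2e)=(D+e)^2\ne0$, so $E$ is generated over $E_3$ by a square root of $D+\bar D+2e\in F^\times$. This would make $E/F$ biquadratic. Hence $\det B_g$ is a nonsquare, and $\varepsilon(Q_g)=0$.

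In type III the determinant is a square. Since $\ker\ell=F$, the form is isotropic exactly when $\rho\in F^\times N_{E/E_3}E^\times$. Now $N_{E/E_3}E^\times$ contains the nonzero elements $x^2-Dy^2$ and $x^2-D(y\sqrt A)^2$ with $x,y\in F$. These form the kernels of $(\cdot,D)$ and $(\cdot,AD)$. The two kernels are distinct subgroups of index two, so they generate $F^\times$. Hence $F^\times\subset N_{E/E_3}E^\times$, and $\varepsilon(Q_g)=\kappa(\rho)$. $\square$

## Zeta integrals

The character is now determined. In [FZ] the result is also stated in terms of the integrals
$$I_s(Q)=(1-q^{-1})^{-1}\int_S|Q(v)|^{2s-2}\,dv$$
and the normalizing constant $c_0=-q^{-1}(1+q^{-1})$, which is their $(T\phi_0)(\mathbf v_0)$ at $s=0$. That form of the result follows from Lemma 3 as well.

**Corollary.** *Let $Q$ be a nondegenerate form on $F^4$, with matrix $B$. Then $I_s(Q)$ converges for $\operatorname{Re}s>1/2$, and its meromorphic continuation satisfies $|\det B|^{1/2}I_0(Q)/c_0=2\varepsilon(Q)$.*

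*Proof.* The function $h(\lambda)=\int_S\psi(\lambda Q(v))\,dv$ is locally constant on $F$. By (4) it vanishes for large $|\lambda|$, since $\lambda Q$ and $\varpi^2\lambda Q$ are equivalent. It is the Fourier transform of the image of $dv|_S$ under $Q$. That image is therefore $\varphi(x)\,dx$ with $\varphi\in C_c^\infty(F)$, which gives the convergence.

Tate's local functional equation ([T], §§2.4–2.5) states, for $\varphi\in C_c^\infty(F)$ with Fourier transform $h$ and for $0<\operatorname{Re}z<1$, that
$$\int\varphi(x)|x|^{1-z}d^\times x=\frac{1-q^{-z}}{1-q^{z-1}}\int h(\lambda)|\lambda|^z\,d^\times\lambda .$$
For $z=2-2s$ the left side is $I_s(Q)$. The integral on the right is holomorphic for $\operatorname{Re}z>0$. At $z=2$ it equals $\int_Sk_n(Q(v))\,dv$ for large $n$, and the factor in front of it is $c_0$. Now apply Lemma 3. $\square$

For the type I form $x^2-\rho y^2-Dz^2+\rho Dt^2$ we have $|\det B|^{1/2}=|4\rho D|$. In type III we have $|\det B_g|^{1/2}=|4\rho\bar\rho D|$. For odd $p$ these are the factors in Theorems I and III of [FZ]. In types II and IV the Corollary gives $I_0=0$, which is their Theorems II and IV.

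## References

[CKW] R. Cowan, D. Katz, L. White, A new generating function for calculating the Igusa local zeta function, *Adv. Math.* 304 (2017), 355–420; arXiv:1506.07869.

[F] Y. Flicker, *Matching of Orbital Integrals on* GL(4) *and* GSp(2), Memoirs AMS 137 (1999).

[F′] Y. Flicker, *Automorphic Forms and Shimura Varieties of* PGSp(2), World Scientific, 2005.

[FK] Y. Flicker, D. Kazhdan, On the symmetric-square. Unstable local transfer, *Invent. Math.* 91 (1988), 493–504.

[FZ] Y. Flicker, D. Zinoviev, Twisted character of a small representation of PGL(4), *Mosc. Math. J.* 4 (2004), 333–368.

[FZ′] Y. Flicker, D. Zinoviev, Twisted character of a small representation of GL(4), arXiv:math/0606263.

[I] J.-I. Igusa, Local zeta functions of general quadratic polynomials, *Proc. Indian Acad. Sci. Math. Sci.* 104 (1994), 177–189.

[KØP] T. Kobayashi, B. Ørsted, M. Pevzner, Geometric analysis on small unitary representations of GL(N,ℝ), *J. Funct. Anal.* 260 (2011), 1682–1720; arXiv:1002.3006.

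[O] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

[RS] S. Rallis, G. Schiffmann, Distributions invariantes par le groupe orthogonal, in *Analyse harmonique sur les groupes de Lie*, Lecture Notes in Math. 497, Springer (1975), 494–642.

[T] J. Tate, Fourier analysis in number fields and Hecke's zeta-functions, in *Algebraic Number Theory* (J. Cassels, A. Fröhlich, eds.), Academic Press (1967), 305–347.

[Th] T. Thomas, The character of the Weil representation, *J. London Math. Soc.* 77 (2008), 221–239; arXiv:math/0610644.

[W] A. Weil, Sur certains groupes d'opérateurs unitaires, *Acta Math.* 111 (1964), 143–211.

[Z] A. Zelevinsky, Induced representations of reductive $p$-adic groups II, *Ann. Sci. École Norm. Sup.* 13 (1980), 165–210.
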